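\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Wl}{W^{1,2}_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the $\Gamma$-Convergence of Second Order Nonlocal Cahn--Hilliard-Type Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dal Maso, Fonseca, and Leoni proved compactness and $\Gamma$-convergence to an anisotropic surface energy for double-well functionals perturbed by a nonlocal term in the gradient. A short self-contained proof of both results is given. It rests on a comparison with affine functions on small cubes, and uses neither slicing nor polyhedral approximation. Their non-degeneracy hypothesis on the kernel is not needed: it suffices that the kernel is positive on a set of positive measure.
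\end{abstract}

\section{Introduction}

The gradient theory of phase separation \cite{CH} is built on the energy
\[
\frac1\eps\int_\Omega W(u(x))\,dx+\eps\int_\Omega|\nabla u(x)|^2dx ,
\]
where the zeros $\pm1$ of the double-well potential $W$ are the pure phases. As $\eps\to0^+$, it $\Gamma$-converges to a multiple of the area of the interface between the phases (see \cite{MM}, \cite{Mo}, \cite{St}).

A surface energy also arises when the perturbation is $\eps^3\int_\Omega|\nabla^2u|^2dx$ (see \cite{FM}, and \cite{CDFL}, \cite{CSZ} for an additional negative first order term). Nonlocal perturbations involving the differences $u(x)-u(y)$ are treated in \cite{AB} for Kac potentials, in \cite{ABS}, \cite{SV} for Gagliardo seminorms, and in \cite{Ca} for singular anisotropic kernels.

Dal Maso, Fonseca, and Leoni \cite{DFL} combined the two features in the functional
\begin{equation}\label{Feps}
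\F_\eps(u):=\frac1\eps\int_\Omega W(u(x))\,dx+\eps\int_\Omega\int_\Omega J_\eps(x-y)|\nabla u(x)-\nabla u(y)|^2dx\,dy ,
\end{equation}
defined for $u\in\Wl(\Omega)\cap L^2(\Omega)$ and set equal to $+\infty$ elsewhere in $L^2(\Omega)$. Here $\Omega\subset\R^n$, $n\ge2$, is open, bounded, and Lipschitz, $J:\R^n\to[0,+\infty)$ is even and measurable, and $J_\eps(z):=\eps^{-n}J(z/\eps)$. Fractional perturbations of arbitrary order have since been studied by Solci \cite{So} on the line, and by Braides and Picerni \cite{BP} in higher dimensions.

The purpose of this paper is to give a short proof of the two main theorems of \cite{DFL}. We keep their hypotheses on $W$, and of the kernel we ask only that
\begin{equation}\label{J}
0<\int_{\R^n}J(z)\min\{1,|z|^2\}\,dz<+\infty .
\end{equation}
This is weaker than what is assumed in \cite{DFL} (see Remark \ref{rem}). That $\min\{1,|z|^2\}$ is the appropriate weight was observed in \cite{BP}. The first result is the following.

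\begin{theorem}[Compactness]\label{thm:comp}
Let (\ref{J}) and (\ref{W1})--(\ref{W4}) hold. If $\eps_j\to0^+$ and $\{u_j\}\subset L^2(\Omega)$ satisfies $M:=\sup_j\F_{\eps_j}(u_j)<+\infty$, then a subsequence of $\{u_j\}$ converges in $L^2(\Omega)$, and its limit belongs to $BV(\Omega;\{-1,1\})$.
\end{theorem}

In \cite{DFL} this is proved on the line, by estimating the cost of each transition, and then carried to $\R^n$ by integral geometry and a compactness criterion by slicing. The same route gives an interpolation inequality, which bounds $\eps\int|\nabla u|^2dx$ by the energy. The corresponding results of \cite{BP} are also obtained by slicing. We prove the interpolation inequality directly in $\R^n$. On a cube of size comparable to $\eps$ the nonlocal term keeps $u$ close to an affine function, and a steep affine function is far from both wells on half of the cube. Compactness then follows from the argument of Modica and Mortola.

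The limit energy is described by a cell formula. Complete $\nu\in\mathbb{S}^{n-1}$ to an orthonormal basis $\nu_1,\dots,\nu_{n-1},\nu_n=\nu$, and set
\begin{gather*}
\Lambda^\nu:=\mathbb{Z}\nu_1+\dots+\mathbb{Z}\nu_{n-1},\qquad
V^\nu:=\{x:\ |x\cdot\nu_i|<\tfrac12\text{ for }i<n\},\\
Q^\nu:=\{x\in V^\nu:\ |x\cdot\nu|<\tfrac12\}.
\end{gather*}
Let $X^\nu$ consist of the $\Lambda^\nu$-periodic functions $v\in\Wl(\R^n)$ with $v=\pm1$ a.e.\ in $\{\pm x\cdot\nu\ge\frac12\}$. Define
\begin{multline*}
\psi(\nu):=\inf_{0<\eps<1}\ \inf_{v\in X^\nu}\Big\{\frac1\eps\int_{Q^\nu}W(v(x))\,dx\\
+\eps\int_{V^\nu}\int_{\R^n}J_\eps(x-y)|\nabla v(x)-\nabla v(y)|^2dx\,dy\Big\}.
\end{multline*}
We shall see in Lemma \ref{lem:cont} that $\psi$ is independent of the basis, even, and continuous. For $u\in BV(\Omega;\{-1,1\})$, with jump set $S_u$ and normal $\nu_u$, let
\[
\F(u):=\int_{S_u}\psi(\nu_u)\,d\Hn ,
\]
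and let $\F:=+\infty$ elsewhere in $L^2(\Omega)$.

\begin{theorem}[$\Gamma$-Limit]\label{thm:main}
Let (\ref{J}) and (\ref{W1})--(\ref{W4}) hold, and let $\eps_j\to0^+$. Then $\F$ is the $\Gamma$-limit of $\{\F_{\eps_j}\}$ in $L^2(\Omega)$.
\end{theorem}

Two observations shorten the proof. First, the interpolation inequality allows us to cut off $J$ outside a ball $B_R$, with a relative error that is small uniformly in $\eps$. After that, gluing two functions creates new energy only in a thin layer, and periodic extension creates none. This removes the estimates of interactions between different regions that take up most of \cite[Sections 5 and 6]{DFL}. Second, the gluing estimate is quantitative, and applies to functions with different limits. A single finite family of cubes, in each of which $S_u$ is almost flat, then yields both the lower and the upper bound. Limit energy measures, polyhedral approximation, and Reshetnyak's theorem are not needed.

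Several ingredients have earlier sources. From \cite{DFL} we keep the statement of the interpolation inequality, the scheme of modifying a function and extending it periodically, the use of the monotonicity of $W$ (Lemma \ref{lem:W}), and the rescaled periodic profiles (Lemma \ref{lem:profile}). All of these are proved again here. Joining two points by two interactions, that is, passing from $J$ to $J*J$, is a device from the compactness proof in \cite{AB}. For local energies, compactness is derived from interpolation in \cite{FM}, \cite{CDFL}, \cite{CSZ}. Truncation of the range is used systematically for convolution functionals in \cite{AABPT}. The gluing layer is chosen by De Giorgi's averaging argument (see \cite{DM}, and \cite{SV}, \cite{DFL}, \cite{Ca} for nonlocal versions). Filling small cubes with almost optimal functions is an idea of the global method for relaxation \cite{BFM}.

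Section \ref{sec:prel} fixes the notation and lists the classical results that we use. Section \ref{sec:comp} contains the interpolation inequality, the proof of Theorem \ref{thm:comp}, and the truncation of the kernel. The gluing estimate is in Section \ref{sec:mod}. The two inequalities that make up Theorem \ref{thm:main} are proved in Sections \ref{sec:inf} and \ref{sec:sup}.

\section{Preliminaries}\label{sec:prel}

As in \cite{DFL}, $W:\R\to[0,+\infty)$ is continuous, and there are $c_W>0$ and $a_W\in(0,1)$ such that
\begin{align}
&W(s)=0\text{ if and only if }s=\pm1,\label{W1}\\
&(|s|-1)^2\le c_WW(s)\text{ for every }s\in\R,\label{W2}\\
&W\text{ is nondecreasing on }[-1,-1+a_W]\text{ and on }[1,+\infty),\label{W3}\\
&W\text{ is nonincreasing on }(-\infty,-1]\text{ and on }[1-a_W,1].\label{W4}
\end{align}

\begin{remark}\label{rem}
The kernels in \cite{DFL} satisfy $\int J(z)\min\{|z|,|z|^2\}\,dz<+\infty$, which gives the upper bound in (\ref{J}). They also satisfy a non-degeneracy condition, which requires in particular that for each $\xi\in\mathbb{S}^{n-1}$ the function $t\mapsto(J(t\xi)|t|^{n-1})^{-1}$ be integrable on some interval of positive length. Then $J(t\xi)>0$ a.e.\ on that interval, and polar coordinates give the lower bound in (\ref{J}). Hence Theorems \ref{thm:comp} and \ref{thm:main} contain \cite[Theorems 1.1 and 1.2]{DFL}.
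\end{remark}

We write $|A|$ for the Lebesgue measure of $A$, $B_r:=\{|x|<r\}$, and
\[
(A)^r:=\{x\in\R^n:\dist(x,A)<r\},\qquad (A)_r:=\{x\in A:\dist(x,\partial A)>r\}.
\]
We set $w^\nu(x):=\operatorname{sign}(x\cdot\nu)$. We fix $0\le\theta\in C_c^\infty(B_1)$ with integral one, and let $\theta_\eps(x):=\eps^{-n}\theta(x/\eps)$. By (\ref{J}) we can also fix $R_0\ge1$, $a>0$, and a measurable set $G$ with
\begin{equation}\label{G}
G\subset B_{R_0},\qquad |G|>0,\qquad J\ge a\text{ on }G .
\end{equation}

For $R\ge R_0$, $u\in\Wl(\R^n)$, and measurable $A\subset\R^n$, the truncated energy density, energy, and surface tension are
\begin{gather*}
e^R_\eps(u)(x):=\frac1\eps W(u(x))+\eps\int_{B_R}J(z)|\nabla u(x+\eps z)-\nabla u(x)|^2dz,\\
\E^R_\eps(u,A):=\int_Ae^R_\eps(u)\,dx,\qquad
\psi^R(\nu):=\inf_{0<\eps<1}\ \inf_{v\in X^\nu}\E^R_\eps(v,V^\nu).
\end{gather*}
Since $W(v)=0$ in $V^\nu\setminus Q^\nu$ for $v\in X^\nu$, replacing $B_R$ with $\R^n$ turns $\psi^R$ into $\psi$. Throughout, \emph{$c$ denotes constants depending only on $n$, $J$, $W$, while $C$ may also depend on $R$.}

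We use two properties of the truncated energy. The first is the scaling identity
\begin{equation}\label{scale}
\E^R_\eps(u,x+\rho A)=\rho^{n-1}\E^R_{\eps/\rho}\big(u(x+\rho\,\cdot),A\big).
\end{equation}
The second is locality:
\begin{equation}\label{local}
u=v\text{ in }(A)^{R\eps}\quad\Longrightarrow\quad e^R_\eps(u)=e^R_\eps(v)\text{ a.e.\ in }A .
\end{equation}
When $u$ is defined only in $\Omega$ and we work on a set $A\Subset\Omega$, we tacitly multiply $u$ by a fixed function of $C_c^\infty(\Omega)$ equal to $1$ near $\overline A$. For all $\eps$ below a threshold independent of $u$ we then have
\begin{equation}\label{EleF}
\E^R_\eps(u,(A)^\eps)\le\F_\eps(u).
\end{equation}

For $|y|<r$, $f\in\Wl(\R^n)$, and $u\in BV_\loc(\R^n)$ we have the usual translation estimates
\begin{align}
\int_A|f(x+y)-f(x)|^2dx&\le|y|^2\int_{(A)^r}|\nabla f|^2dx,\label{tr2}\\
\int_A|u(x+y)-u(x)|\,dx&\le|y|\,|Du|((A)^r).\label{tr1}
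\end{align}
Apart from Poincar\'e's inequality, compactness in $BV$, and the existence of Lebesgue points for Radon measures, we use the following three classical facts.

\begin{itemize}
\item[(F1)] \emph{Structure theorem} \cite[Theorems 3.59 and 3.61]{AFP}. Let $u\in BV(\Omega;\{-1,1\})$, let $\sigma$ be the restriction of $\Hn$ to $S_u$, and let $\nu_u$ point towards $\{u=1\}$. Then $|Du|=2\sigma$. For $\sigma$-a.e.\ $x$, with $\nu:=\nu_u(x)$, as $\rho\to0^+$ we have $u(x+\rho\,\cdot)\to w^\nu$ in $L^2_\loc(\R^n)$, and the measures $\rho^{1-n}\sigma(x+\rho\,\cdot)$ converge locally weakly$^*$ to the restriction of $\Hn$ to $\nu^\perp$.

\item[(F2)] \emph{Vitali's theorem} \cite[Theorem 1.10]{Fa}. Let $S$ be $\Hn$-measurable, and let $\mathcal V$ be a family of closed sets such that each point of $S$ lies in members of $\mathcal V$ of arbitrarily small positive diameter. Then there are at most countably many disjoint $U_i\in\mathcal V$ such that either $\sum_i(\operatorname{diam}U_i)^{n-1}=+\infty$ or $\Hn(S\setminus\bigcup_iU_i)=0$.

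\item[(F3)] \emph{Extension.} Each $u\in BV(\Omega;\{-1,1\})$ extends to a function $u\in BV_\loc(\R^n;\{-1,1\})$ with $|Du|(\partial\Omega)=0$. Indeed, \cite[Proposition 3.21]{AFP} gives an extension $\bar u\in BV(\R^n)$ with $|D\bar u|(\partial\Omega)=0$, and by the coarea formula we may take $2\chi_{\{\bar u>t\}}-1$ for a.e.\ $t\in(0,1)$.
\end{itemize}

\section{Compactness and interpolation}\label{sec:comp}

The positivity of $J$ enters only through the following lemma.

\begin{lemma}[Interpolation inequality]\label{lem:int}
For all $\eps>0$, $R\ge R_0$, $u\in\Wl(\R^n)$, and measurable $A\subset\R^n$,
\[
\eps\int_A|\nabla u|^2dx\le c\,\E^R_\eps(u,(A)^\eps).
\]
\end{lemma}

\begin{proof}
By scaling and monotonicity in $R$ we may take $\eps=1$ and $R=R_0$. Write $e:=e^{R_0}_1(u)$. Translations are continuous in $L^1$, so there is $r\in(0,1)$ such that $|(x+G)\cap(y+G)|\ge|G|/2$ whenever $|x-y|\le r$. Tile $\R^n$ by cubes of diameter $r$. Those meeting $A$ lie in $(A)^1$, so it suffices to prove for each cube $q$ that
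\begin{equation}\label{cube}
\int_q|\nabla u|^2dx\le c\int_qe\,dx .
\end{equation}

For $x,y\in q$ we integrate the inequality
\[
|\nabla u(x)-\nabla u(y)|^2\le2|\nabla u(\zeta)-\nabla u(x)|^2+2|\nabla u(\zeta)-\nabla u(y)|^2
\]
over $\zeta\in(x+G)\cap(y+G)$. By (\ref{G}) this gives
\[
|\nabla u(x)-\nabla u(y)|^2\le\frac4{a|G|}\big(e(x)+e(y)\big).
\]
Let $p$ be the mean of $\nabla u$ on $q$, and let $\ell$ be the affine function with gradient $p$ and with the same mean on $q$ as $u$. By the inequalities of Poincar\'e and Jensen,
\begin{equation}\label{affine}
\int_q(u-\ell)^2dx\le c\int_q|\nabla u-p|^2dx\le c\int_qe\,dx .
\end{equation}

It remains to bound $p$. Let $t:=|q|/(8r^{n-1})$. The set of points of $q$ where $\big||\ell|-1\big|<t|p|$ is contained in two slabs of width $2t$, so its measure is at most $4tr^{n-1}=|q|/2$. Hence, by (\ref{W2}) and (\ref{affine}),
\[
\frac{|q|}2\,t^2|p|^2\le\int_q(|\ell|-1)^2dx\le2\int_q(u-\ell)^2dx+2c_W\int_qW(u)\,dx\le c\int_qe\,dx .
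\]
Together with (\ref{affine}) this proves (\ref{cube}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $\Phi(s):=2\int_0^s(1-|t|)^+dt$. Then $|\Phi|\le1$, $|\Phi'(s)|\le2\big||s|-1\big|$, and $|\Phi(s)-s|\le\big||s|-1\big|$. For every open $A\Subset\Omega$ and all large $j$, Young's inequality, (\ref{W2}), Lemma \ref{lem:int}, and (\ref{EleF}) give
\[
\int_A|\nabla(\Phi\circ u_j)|\,dx\le\frac{c_W}{\eps_j}\int_AW(u_j)\,dx+\eps_j\int_A|\nabla u_j|^2dx\le cM .
\]
Thus a subsequence of $\{\Phi\circ u_j\}$ converges in $L^1_\loc(\Omega)$ to some $u$ with $|Du|(\Omega)\le cM$. Since $|\Phi|\le1$ and $\Omega$ is bounded, it converges in $L^2(\Omega)$. Finally,
\[
\int_\Omega(u_j-\Phi\circ u_j)^2dx\le\int_\Omega(|u_j|-1)^2dx\le c_WM\eps_j\to0 .
\]
So along this subsequence $u_j\to u$ in $L^2(\Omega)$, and $|u|=1$ a.e.
\end{proof}

The interpolation inequality also controls the long range interactions. Let $\tau_R:=\int_{\R^n\setminus B_R}J\,dz$. By (\ref{J}), $\tau_R\to0$ as $R\to+\infty$.

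\begin{lemma}[Truncation]\label{lem:trunc}
For all $\eps>0$, $R\ge R_0$, and $u\in\Wl(\R^n)$,
\[
\F_\eps(u)\le(1+c\tau_R)\,\E^R_\eps(u,(\Omega)^\eps)\qquad\text{and}\qquad\psi^R\le\psi\le(1+c\tau_R)\,\psi^R .
\]
\end{lemma}

\begin{proof}
Since $|\nabla u(x)-\nabla u(y)|^2\le2|\nabla u(x)|^2+2|\nabla u(y)|^2$, the pairs with $|x-y|\ge R\eps$ contribute at most $4\tau_R\,\eps\int_\Omega|\nabla u|^2dx$ to (\ref{Feps}). The rest of $\F_\eps(u)$ is at most $\E^R_\eps(u,\Omega)$. The first claim now follows from Lemma \ref{lem:int}.

Clearly $\psi^R\le\psi$. Let $v\in X^\nu$ and $\eps<1$. By periodicity, $|\nabla v|^2$ has the same integral over all translates of $V^\nu$. So the pairs with $|x-y|\ge R\eps$ contribute to the cell energy at most
\[
4\tau_R\,\eps\int_{V^\nu}|\nabla v|^2dx\le c\tau_R\,\E^R_\eps(v,(V^\nu)^\eps)\le3^{n-1}c\tau_R\,\E^R_\eps(v,V^\nu),
\]
where we used Lemma \ref{lem:int} and periodicity again. We add $\E^R_\eps(v,V^\nu)$ and take the infimum over $v$ and $\eps$.
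\end{proof}

\section{The modification theorem}\label{sec:mod}

From now on $R\ge R_0$ is fixed, until we let it tend to infinity at the end of a proof. The next theorem replaces a function $u$ by a function $w$ near the boundary of a set, and bounds the cost in terms of their $L^2$ distance.

\begin{theorem}[Modification Theorem]\label{thm:mod}
Let $A\subset\R^n$ be open and bounded, let $u,w\in\Wl(\R^n)$, and let $0<8R\eps\le\delta$. There is $\varphi\in C^\infty_c(\R^n;[0,1])$, supported in $(A)_{R\eps}$, such that $v:=w+\varphi(u-w)$ satisfies
\[
\E^R_\eps(v,A)\le\Big(1+\frac{C\eps}\delta\Big)\Big(\E^R_\eps(u,A)+\E^R_\eps(w,A\setminus(A)_\delta)\Big)+\frac C\delta\int_A(u-w)^2dx .
\]
\end{theorem}

The potential term is handled by an elementary inequality.

\begin{lemma}\label{lem:W}
If $\alpha\le s\le\beta$, then $W(s)\le c\big(W(\alpha)+W(\beta)+(\alpha-\beta)^2\big)$.
\end{lemma}

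\begin{proof}
If $|s|\ge1$, or $\alpha\ge1-a_W$, or $\beta\le-1+a_W$, then (\ref{W3}) and (\ref{W4}) give $W(s)\le\max\{W(\alpha),W(\beta)\}$. Otherwise $W(s)\le\max_{[-1,1]}W$, and $(\alpha,\beta)$ lies in the closed set $\{\alpha\le1-a_W,\ \beta\ge-1+a_W\}$. On this set the continuous function $W(\alpha)+W(\beta)+(\alpha-\beta)^2$ has no zeros by (\ref{W1}) and is coercive by (\ref{W2}), so its minimum is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
By (\ref{scale}) we may take $\eps=1$. We drop the indices $R$ and $\eps$, and set $f:=u-w$ and $d:=\dist(\cdot,\R^n\setminus A)$. The set $A\setminus(A)_\delta=\{0<d\le\delta\}$ contains the disjoint layers $\{8R(i-1)<d<8Ri\}$, $1\le i\le\lfloor\delta/(8R)\rfloor$, and there are at least $\delta/(16R)$ of them. Hence one of them, which we write as $L=\{|d-t|<4R\}$ with $4R\le t\le\delta$, satisfies
\begin{equation}\label{layer}
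\int_L\big(e(u)+e(w)+f^2\big)dx\le\frac{16R}\delta\int_{A\setminus(A)_\delta}\big(e(u)+e(w)+f^2\big)dx .
\end{equation}

Let $\varphi:=\chi_{\{d>t\}}*\theta$. Then $\varphi=1$ on $\{d\ge t+1\}$, $\varphi=0$ on $\{d\le t-1\}$, and $|\nabla\varphi|+|\nabla^2\varphi|\le c$. In particular $\varphi$ is supported in $(A)_R$. By (\ref{local}), $e(v)=e(u)$ on $\{d\ge t+2R\}$ and $e(v)=e(w)$ on $\{d\le t-2R\}$. With $S:=\{|d-t|<2R\}$ we therefore have
\begin{equation}\label{split}
\E(v,A)\le\E(u,A)+\E(w,A\setminus(A)_\delta)+\E(v,S).
\end{equation}

Write $\Delta_zg:=g(\cdot+z)-g$ and $\varphi_z:=\varphi(\cdot+z)$. From $\nabla v=\nabla w+\varphi\nabla f+f\nabla\varphi$ we obtain
\[
\Delta_z\nabla v=\varphi_z\Delta_z\nabla u+(1-\varphi_z)\Delta_z\nabla w+(\Delta_z\varphi)\nabla f+(\Delta_zf)\nabla\varphi_z+f\Delta_z\nabla\varphi ,
\]
and so
\[
|\Delta_z\nabla v|^2\le c\big(|\Delta_z\nabla u|^2+|\Delta_z\nabla w|^2+|z|^2|\nabla f|^2+|\Delta_zf|^2+|z|^2f^2\big).
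\]
We multiply by $J(z)$ and integrate over $x\in S$ and $z\in B_R$, using (\ref{tr2}) and $\int_{B_R}J(z)|z|^2dz<+\infty$. Together with Lemma \ref{lem:W} this gives
\begin{align*}
\E(v,S)&\le C\int_S\big(e(u)+e(w)+f^2\big)dx+C\int_{(S)^R}|\nabla f|^2dx\\
&\le C\int_L\big(e(u)+e(w)+f^2\big)dx .
\end{align*}
In the last step we applied Lemma \ref{lem:int} to $u$ and to $w$, and used $(S)^{R+1}\subset L$. The theorem follows from this estimate, (\ref{layer}), and (\ref{split}).
\end{proof}

The function $w$ will always be of the following kind. Fix $h\in C^\infty(\R;[-1,1])$ with $h(s)=\pm1$ for $\pm s\ge\frac12$.

\begin{lemma}\label{lem:smooth}
Let $u\in BV_\loc(\R^n;\{-1,1\})$ and $w_\eps:=h(u*\theta_\eps)$. Then $w_\eps\to u$ in $L^2_\loc(\R^n)$, and for every measurable $A$
\begin{equation}\label{smooth1}
\E^R_\eps(w_\eps,A)\le C|Du|\big((A)^{2R\eps}\big).
\end{equation}
In particular, for every compact set $K$,
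\begin{equation}\label{smooth2}
\limsup_{\eps\to0^+}\E^R_\eps(w_\eps,(K)^\eps)\le C|Du|(K).
\end{equation}
\end{lemma}

\begin{proof}
The convergence holds because $h$ is Lipschitz and $h(u)=u$. Where $|u*\theta_\eps|\ge\frac12$, both $W(w_\eps)$ and $\nabla^2w_\eps$ vanish. Elsewhere $W(w_\eps)$ and $\eps^2|\nabla^2w_\eps|$ are at most $c$, while $|u*\theta_\eps-u|\ge\frac12$. Thus
\[
W(w_\eps)+\eps^4|\nabla^2w_\eps|^2\le c\,|u*\theta_\eps-u|\quad\text{a.e.\ in }\R^n .
\]
Applying (\ref{tr2}) to $\nabla w_\eps$, and then (\ref{tr1}) to $u$, we get
\[
\E^R_\eps(w_\eps,A)\le\frac C\eps\int_{(A)^{R\eps}}|u*\theta_\eps-u|\,dx\le C|Du|\big((A)^{2R\eps}\big).\qedhere
\]
\end{proof}

The function $h(w^\nu*\theta_\eps)$ depends only on $x\cdot\nu$ and equals $\pm1$ for $\pm x\cdot\nu\ge\eps$. For $\eps=\frac12$ it belongs to $X^\nu$, so (\ref{smooth1}) with $A=V^\nu$ shows that
\begin{equation}\label{bounded}
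\psi^R(\nu)\le C\quad\text{for every $\nu$ and every choice of the basis.}
\end{equation}

\section{Gamma Liminf Inequality}\label{sec:inf}

The lower bound in Theorem \ref{thm:main} is the following statement.

\begin{theorem}[$\Gamma$-Liminf]\label{thm:inf}
If $\eps_j\to0^+$ and $u_j\to u$ in $L^2(\Omega)$, then
\[
\F(u)\le\liminf_{j\to+\infty}\F_{\eps_j}(u_j).
\]
\end{theorem}

We begin with a lower bound on one cube, in which the limit need not be flat.

\begin{lemma}\label{lem:cube}
Let $\eps_j\to0^+$ and let $u_j\in\Wl(\R^n)$ converge to $u$ in $L^2(Q^\nu)$. Then
\[
\psi^R(\nu)\le\liminf_{j\to+\infty}\E^R_{\eps_j}(u_j,Q^\nu)+C\|u-w^\nu\|_{L^2(Q^\nu)} .
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $w_j:=h(w^\nu*\theta_{\eps_j})$. For large $j$, let $v_j$ be given by Theorem \ref{thm:mod} applied to $u_j$ and $w_j$ in $A=Q^\nu$. Since $v_j-w_j$ is supported in $(Q^\nu)_{R\eps_j}$, the function
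\[
\hat v_j:=w_j+\sum_{k\in\Lambda^\nu}(v_j-w_j)(\cdot-k)
\]
agrees with $v_j$ in $(V^\nu)^{R\eps_j}$. For large $j$ it belongs to $X^\nu$ and equals $\pm1$ where $\pm x\cdot\nu>\frac12-R\eps_j$. So (\ref{local}) gives
\[
\psi^R(\nu)\le\E^R_{\eps_j}(\hat v_j,V^\nu)=\E^R_{\eps_j}(v_j,Q^\nu).
\]
We have $|Dw^\nu|\big(\overline{Q^\nu}\setminus(Q^\nu)_\delta\big)\le4n\delta$. Hence Theorem \ref{thm:mod} and (\ref{smooth2}) yield
\[
\psi^R(\nu)\le\liminf_{j\to+\infty}\E^R_{\eps_j}(u_j,Q^\nu)+C\delta+\frac C\delta\|u-w^\nu\|^2_{L^2(Q^\nu)} ,
\]
and we take the infimum over $\delta>0$.
\end{proof}

The matching upper bound comes from rescaling a competitor of the cell problem. Let $\pi^\nu$ be the orthogonal projection onto $\nu^\perp$.

\begin{lemma}\label{lem:profile}
For all $\nu\in\mathbb{S}^{n-1}$ and $\eta>0$ there are $p_\eps\in\Wl(\R^n)$ such that $p_\eps\to w^\nu$ in $L^2_\loc(\R^n)$ and, for every compact set $K$,
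\[
\limsup_{\eps\to0^+}\E^R_\eps(p_\eps,K)\le(\psi^R(\nu)+\eta)\,\Hn(\pi^\nu(K)).
\]
\end{lemma}

\begin{proof}
Choose $\eps_*\in(0,1)$ and $v\in X^\nu$ with $\E^R_{\eps_*}(v,V^\nu)\le\psi^R(\nu)+\eta$. Set $\rho:=\eps/\eps_*$ and $p_\eps:=v(\cdot/\rho)$. The columns $T=\rho(k+V^\nu)$, $k\in\Lambda^\nu$, tile $\R^n$ up to a null set. By (\ref{scale}) and periodicity, each of them satisfies
\[
\E^R_\eps(p_\eps,T)\le\rho^{n-1}(\psi^R(\nu)+\eta),\qquad\int_T(p_\eps-w^\nu)^2dx=\rho^n\int_{Q^\nu}(v-w^\nu)^2dx .
\]
Let $N_\rho$ be the number of columns meeting $K$. Their bases in $\nu^\perp$ are disjoint and lie within distance $\sqrt n\rho$ of the compact set $\pi^\nu(K)$. So $\limsup_{\rho\to0^+}\rho^{n-1}N_\rho\le\Hn(\pi^\nu(K))$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:cont}
The functions $\psi^R$ and $\psi$ do not depend on the choice of $\nu_1,\dots,\nu_{n-1}$. They are even and continuous, and $\psi^R\to\psi$ uniformly as $R\to+\infty$.
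\end{lemma}

\begin{proof}
Let $\nu,\xi\in\mathbb{S}^{n-1}$, each completed to a basis in any way. We apply Lemma \ref{lem:cube} in $Q^\nu$ to the functions given by Lemma \ref{lem:profile} for $\xi$, and let $\eta\to0^+$:
\[
\psi^R(\nu)\le\psi^R(\xi)\,\Hn\big(\pi^\xi(\overline{Q^\nu})\big)+C\|w^\xi-w^\nu\|_{L^2(Q^\nu)} .
\]
The projection of the cube is covered by the projections of $n$ faces, one from each opposite pair. Its measure is thus at most $\sum_{i=1}^n|\xi\cdot\nu_i|\le1+n|\xi-\nu|$. Moreover, $w^\xi(x)\ne w^\nu(x)$ only if $|x\cdot\nu|\le|x|\,|\xi-\nu|$. In view of (\ref{bounded}) we get
\[
\psi^R(\nu)\le\psi^R(\xi)+C|\xi-\nu|^{1/2}.
\]
So $\psi^R$ is independent of the basis (take $\xi=\nu$) and continuous. It is even because $v\mapsto v(-\,\cdot)$ maps $X^\nu$ onto $X^{-\nu}$ and, $J$ being even, preserves the cell energy. By Lemma \ref{lem:trunc} and (\ref{bounded}) with $R=R_0$, we have $\psi\le c$. Lemma \ref{lem:trunc} then gives $0\le\psi-\psi^R\le c\tau_R$, and the claims about $\psi$ follow.
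\end{proof}

The last lemma approximates the surface energy by a finite sum over cubes. It will also be used for the upper bound.

\begin{lemma}\label{lem:cover}
Let $u\in BV(\Omega;\{-1,1\})$ and $R\ge R_0$. There is $\kappa>0$ with the following property. For every $\eta\in(0,\frac12)$ there are finitely many disjoint cubes $Q_i=x_i+\rho_iQ^{\xi_i}\Subset\Omega$ such that
\begin{gather}
\sum_i\rho_i^{n-1}\le\kappa,\qquad\|u(x_i+\rho_i\,\cdot)-w^{\xi_i}\|_{L^2(Q^{\xi_i})}\le\eta\quad\text{for all }i,\label{cov1}\\
\Big|\sum_i\rho_i^{n-1}\psi^R(\xi_i)-\int_{S_u}\psi^R(\nu_u)\,d\Hn\Big|\le\kappa\eta,\label{cov2}\\
|Du|\Big(\Omega\setminus\bigcup_i(Q_i)_{\eta\rho_i}\Big)\le\kappa\eta .\label{cov3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\sigma$ be as in (F1). By Lemma \ref{lem:cont}, $\psi^R(\nu_u)$ is a bounded Borel function on $S_u$. So $\sigma$-a.e.\ $x\in S_u$ is a Lebesgue point of it with respect to $\sigma$, and satisfies the conclusions of (F1). For such $x$, let $\xi:=\nu_u(x)$ and $Q:=x+\rho Q^\xi$. As $\rho\to0^+$,
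\begin{gather*}
\rho^{1-n}\sigma(\overline Q)\to1,\qquad\rho^{1-n}\int_{\overline Q}\psi^R(\nu_u)\,d\sigma\to\psi^R(\xi),\\
\rho^{1-n}\sigma\big(\overline Q\setminus(Q)_{\eta\rho}\big)\to1-(1-2\eta)^{n-1}<2n\eta .
\end{gather*}
Therefore, for all small $\rho$ we have $\overline Q\subset\Omega$ and
\begin{gather*}
\rho^{n-1}\le2\sigma(\overline Q),\qquad\|u(x+\rho\,\cdot)-w^\xi\|_{L^2(Q^\xi)}\le\eta,\\
\Big|\rho^{n-1}\psi^R(\xi)-\int_{\overline Q}\psi^R(\nu_u)\,d\sigma\Big|\le\eta\rho^{n-1},\qquad\sigma\big(\overline Q\setminus(Q)_{\eta\rho}\big)\le2n\eta\rho^{n-1}.
\end{gather*}
Apply (F2) to the family of all these closed cubes. The selected cubes are disjoint, so $\sum_i\rho_i^{n-1}\le2\sigma(\Omega)<+\infty$, and hence they cover $\sigma$-almost all of $\Omega$. We keep finitely many of them, leaving uncovered a set of $\sigma$-measure at most $\eta$. Summing the inequalities above gives (\ref{cov1})--(\ref{cov3}) with $\kappa:=8n\sigma(\Omega)+2+\max\psi^R$.
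\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
We may assume that the liminf is finite and, passing to a subsequence, that it is a limit and that the energies are bounded. Then $u\in BV(\Omega;\{-1,1\})$ by Theorem \ref{thm:comp}. Take the cubes of Lemma \ref{lem:cover}. By (\ref{EleF}), (\ref{scale}), Lemma \ref{lem:cube}, (\ref{cov1}), and (\ref{cov2}),
\begin{align*}
\lim_{j\to+\infty}\F_{\eps_j}(u_j)&\ge\sum_i\liminf_{j\to+\infty}\E^R_{\eps_j}(u_j,Q_i)\ge\sum_i\rho_i^{n-1}\big(\psi^R(\xi_i)-C\eta\big)\\
&\ge\int_{S_u}\psi^R(\nu_u)\,d\Hn-C\kappa\eta .
\end{align*}
We let $\eta\to0^+$ and then $R\to+\infty$, using Lemma \ref{lem:cont}.
\end{proof}

\section{Gamma Limsup Inequality}\label{sec:sup}

Together with Theorem \ref{thm:inf}, the next result completes the proof of Theorem \ref{thm:main}. There is nothing to prove when $\F(u)=+\infty$.

\begin{theorem}[$\Gamma$-Limsup]\label{thm:sup}
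Let $\eps_j\to0^+$ and $u\in BV(\Omega;\{-1,1\})$. There is a sequence $u_j\to u$ in $L^2(\Omega)$ with
\[
\limsup_{j\to+\infty}\F_{\eps_j}(u_j)\le\F(u).
\]
\end{theorem}

\begin{proof}
Extend $u$ as in (F3), and let $w_j:=h(u*\theta_{\eps_j})$. Fix $R\ge R_0$ and $\eta\in(0,\frac12)$, and take the cubes $Q_i$ of Lemma \ref{lem:cover}. We shall insert an almost optimal profile into $w_j$ in each cube.

Let $p^i_j$ be the function $p_{\eps_j}$ of Lemma \ref{lem:profile} for the direction $\xi_i$, translated by $x_i$. By that lemma, Lemma \ref{lem:smooth}, and (\ref{cov1}),
\begin{align}
\limsup_{j\to+\infty}\E^R_{\eps_j}(p^i_j,Q_i)&\le(\psi^R(\xi_i)+\eta)\rho_i^{n-1},\label{up1}\\
\lim_{j\to+\infty}\int_{Q_i}(p^i_j-w_j)^2dx&\le\eta^2\rho_i^n .\label{up2}
\end{align}
For large $j$, let $\varphi^i_j$ be given by Theorem \ref{thm:mod} applied to $p^i_j$ and $w_j$, with $A=Q_i$ and $\delta=\eta\rho_i$. Define
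\[
v_j:=w_j+\sum_i\varphi^i_j\,(p^i_j-w_j)\in\Wl(\R^n).
\]
The cubes are disjoint and $w_j\to u$ in $L^2(\Omega)$, so (\ref{up2}) implies
\begin{equation}\label{close}
\limsup_{j\to+\infty}\|v_j-u\|_{L^2(\Omega)}\le\eta|\Omega|^{1/2}.
\end{equation}

Each $\varphi^i_j$ is supported in $(Q_i)_{R\eps_j}$. Hence, by (\ref{local}), the energy density of $v_j$ is that of $w_j+\varphi^i_j(p^i_j-w_j)$ in $Q_i$, and that of $w_j$ outside the cubes. The compact set $K:=\overline\Omega\setminus\bigcup_i(Q_i)_{\eta\rho_i}$ satisfies $|Du|(K)\le\kappa\eta$, by (\ref{cov3}) and (F3). The sets $Q_i\setminus(Q_i)_{\eta\rho_i}$ and $(\Omega)^{\eps_j}\setminus\bigcup_iQ_i$ are disjoint subsets of $(K)^{\eps_j}$. Thus Theorem \ref{thm:mod}, (\ref{smooth2}), (\ref{up1}), and (\ref{up2}) give
\begin{align*}
\limsup_{j\to+\infty}\E^R_{\eps_j}(v_j,(\Omega)^{\eps_j})
&\le\sum_i(\psi^R(\xi_i)+\eta)\rho_i^{n-1}+C|Du|(K)+\sum_i\frac C{\eta\rho_i}\,\eta^2\rho_i^n\\
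&\le\F(u)+C\kappa\eta ,
\end{align*}
where the last step uses (\ref{cov1}), (\ref{cov2}), and $\psi^R\le\psi$. By Lemma \ref{lem:trunc},
\begin{equation}\label{final}
\limsup_{j\to+\infty}\F_{\eps_j}(v_j)\le(1+c\tau_R)\big(\F(u)+C\kappa\eta\big).
\end{equation}

Given an integer $m\ge1$, choose first $R$ large and then $\eta$ small in (\ref{close}) and (\ref{final}). This produces functions $v^m_j$ and an index $j_m$ such that
\[
\|v^m_j-u\|_{L^2(\Omega)}\le\frac1m\quad\text{and}\quad\F_{\eps_j}(v^m_j)\le\F(u)+\frac1m\qquad\text{for all }j\ge j_m .
\]
We may take $j_1<j_2<\cdots$. The required sequence is $u_j:=v^m_j$ for $j_m\le j<j_{m+1}$, with $u_j:=0$ for $j<j_1$.
\end{proof}

\end{document}
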